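\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Landau--Pekar equations: A short proof of their accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Leopold, Rademacher, Schlein and Seiringer that, for a trapped electron, the Landau--Pekar equations approximate the Fr\"ohlich dynamics at coupling $\alpha$ with a norm error of at most $C\alpha^{-1}|t|^{1/2}$. The proof rests on one elementary energy estimate, applied twice. It uses no resolvents, and it needs the ground state and the spectral gap only at time zero.
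\end{abstract}

\section{Introduction}

An electron moving through an ionic crystal polarizes its surroundings and is attracted by this polarization. In Fr\"ohlich's model \cite{Fr} the polarization is a quantum field, whose quanta are the phonons. When the coupling constant $\alpha$ is large, the field is nearly classical and varies $\alpha^2$ times more slowly than the electron. Landau and Pekar \cite{LP} described this regime by a pair of nonlinear equations.

Leopold, Rademacher, Schlein and Seiringer \cite{LRSS} showed that these equations are accurate for $|t|\ll\alpha^2$ if the electron starts in the ground state of the potential generated by a coherent phonon field. Their argument follows this ground state as the potential evolves. They show that the gap persists, differentiate the ground state and the reduced resolvent, and prove an adiabatic theorem. They then integrate by parts in Duhamel's formula and estimate the resulting terms, more than ten in all.

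The purpose of this paper is to reach the same theorem more directly. We work in the orthogonal complement of the electron wave function itself. Unlike the complement of the instantaneous ground state, it is transported exactly by the electron dynamics. The electron Hamiltonian minus its expectation value is coercive there. An energy estimate then shows that a slowly varying source in this complement produces a response of the size of the source, even over times of order $\alpha^2$. We apply this first to the time derivative of the electron wave function, and then to a one-phonon correction of the product state. A single error term remains, and it is of order $\alpha^{-2}$.

\section{Model and Results}

Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, and let $\cH=L^2(\R^3)\otimes\cF$. We write $\|\cdot\|$ for the norm of each of these spaces. Inner products are antilinear in the first argument. In strong coupling units, $[a_k,a_{k'}^*]=\alpha^{-2}\delta(k-k')$, so that $\cN=\int d^3k\,a_k^*a_k$ equals $m\alpha^{-2}$ on vectors with $m$ phonons. The Fr\"ohlich Hamiltonian is the form sum (see Lemma \ref{lem:bounds})
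\begin{equation}
H_\alpha=-\Delta+\cN+\Phi,\qquad \Phi=\Phi^++\Phi^-,\qquad \Phi^+=\int \frac{d^3k}{|k|}\,e^{ik\cdot x}a_k ,
\end{equation}
where $\Phi^-$ is the formal adjoint of $\Phi^+$. For $f\in L^2(\R^3)$ let $a^*(f)=\int d^3k\,f(k)a_k^*$, with adjoint $a(f)$. The Weyl operator $W(f)=e^{a^*(f)-a(f)}$ is unitary, preserves the domain of $\cN^{1/2}$ and obeys
\begin{equation}\label{eq:weyl}
W^*(f)a_kW(f)=a_k+\alpha^{-2}f(k),\qquad W(f+g)=e^{i\alpha^{-2}\Im\scp{f}{g}}\,W(f)W(g).
\end{equation}
The Landau--Pekar equations read
\begin{equation}\label{eq:LP}
i\partial_t\psi_t=h_{\varphi_t}\psi_t,\qquad i\alpha^2\partial_t\varphi_t=\varphi_t+\sigma_{\psi_t},
\end{equation}
where $h_\varphi=-\Delta+V_\varphi$ and
\[
V_\varphi(x)=2\,\Re\!\int\frac{d^3k}{|k|}\,e^{ik\cdot x}\varphi(k),\qquad
\sigma_\psi(k)=\frac1{|k|}\int d^3x\,e^{-ik\cdot x}|\psi(x)|^2 .
\]
For initial data in $H^1(\R^3)\times L^2(\R^3)$ they have a unique global solution in this space, and $\|\psi_t\|$ and the energy $\scp{\psi_t}{h_{\varphi_t}\psi_t}+\|\varphi_t\|^2$ are conserved \cite[Lemma 2.1]{FG}.

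\begin{assumption}\label{ass}
The initial field $\varphi_0\in L^2(\R^3)$ satisfies $e_0:=\inf\operatorname{spec}h_{\varphi_0}<0$.
\end{assumption}

Since $|k|^{-1}\varphi_0\in L^1+L^2$, the potential $V_{\varphi_0}$ is the sum of an $L^2$ function and a bounded function vanishing at infinity. Hence $e_0$ is a simple isolated eigenvalue with a positive normalized eigenfunction $\psi_0$ \cite[Sections XIII.4 and XIII.12]{RS}. If $\Lambda>0$ denotes its distance from the rest of the spectrum, then
\begin{equation}\label{eq:gap}
h_{\varphi_0}-e_0\ge\Lambda\big(1-|\psi_0\rangle\langle\psi_0|\big).
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and fix $\alpha_0>0$. Let $(\psi_t,\varphi_t)$ solve \eqref{eq:LP} with initial data $(\psi_0,\varphi_0)$, put $\omega(t)=\alpha^2\,\Im\scp{\varphi_t}{\partial_t\varphi_t}+\|\varphi_t\|^2$, and define
\[
\Psi_t=e^{-iH_\alpha t}\,\psi_0\otimes W(\alpha^2\varphi_0)\Omega,\qquad
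\Psi_t^{\rm LP}=e^{-i\int_0^t ds\,\omega(s)}\,\psi_t\otimes W(\alpha^2\varphi_t)\Omega .
\]
Then, for all $t\in\R$ and $\alpha\ge\alpha_0$,
\begin{equation}\label{eq:main}
\big|\scp{\Psi_t}{\Psi_t^{\rm LP}}-1\big|\le C\alpha^{-2}|t|
\qquad\text{and}\qquad
\|\Psi_t-\Psi_t^{\rm LP}\|\le C\alpha^{-1}|t|^{1/2},
\end{equation}
where $C$ depends only on $\alpha_0$, $\|\varphi_0\|$ and $\Lambda$.
\end{theorem}

\begin{remark}
The second bound in \eqref{eq:main} is the main result, Theorem 2.2, of \cite{LRSS}. It follows from the first, because $\|\Psi_t-\Psi_t^{\rm LP}\|^2=2-2\,\Re\scp{\Psi_t}{\Psi_t^{\rm LP}}$. The only results we quote are the standard facts recalled above, which are needed to state the theorem.
\end{remark}

\begin{remark}
We do not use the adiabatic theorem \cite[Theorem 2.1]{LRSS}. Its role is played by the bound \eqref{eq:slow}, which is a special case of our energy estimate. For completeness, Appendix \ref{app:adiabatic} contains a separate proof of that theorem along classical lines.
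\end{remark}

The rigorous study of the dynamics at strong coupling began with Frank and Schlein \cite{FS}, from whom we take the Cauchy--Schwarz argument in Appendix \ref{app:bounds}. Frank and Gang \cite{FG} derived \eqref{eq:LP} for general regular product data and $|t|\ll\alpha$. They observed that the defect of the product ansatz is a one-phonon vector orthogonal to $\psi_t$, and they added a one-phonon correction of which ours is a variant. Griesemer \cite{Gr} discovered that the gap gives access to times $|t|\ll\alpha^2$, in the case of the stationary Pekar minimizer. The proof in \cite{LRSS} combines his integration by parts with an adiabatic theorem, as proposed by Frank and Gang (see \cite{FG2}). The later works \cite{Mi,LMRSS} expand further with reduced resolvents and, by including a Bogoliubov dynamics, reach times of order $\alpha^2$. We do not address that refinement.

Our tools are also classical. Energy estimates for Galerkin approximations can be found in \cite[Chapter 3]{LM}, and propagating the smallness of a time derivative by such estimates is Kreiss's bounded derivative principle \cite{Kr}. What we add is the observation that one such estimate, on the complement of $\psi_t$, replaces the time-dependent spectral analysis and both integrations by parts of \cite{LRSS}.

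\section{Preliminaries}

The letter $C$ denotes constants depending only on $\alpha_0$, $\|\varphi_0\|$ and $\Lambda$, and a dot denotes a time derivative. We write $\|\cdot\|_\pm=\|(1-\Delta)^{\pm1/2}\cdot\|$ for the norms of $H^{\pm1}(\R^3)$ and of $\cH_\pm=H^{\pm1}(\R^3)\otimes\cF$, and we use $\scp{\cdot}{\cdot}$ also for the dual pairing. The following lemma is proved in Appendix \ref{app:bounds}.

\begin{lemma}\label{lem:bounds}
For $\varphi\in L^2(\R^3)$, $\psi,\psi'\in H^1(\R^3)$ and $\Psi\in\cH$ with $\cN^{1/2}\Psi\in\cH_+$,
\begin{gather}
\|V_\varphi\psi\|\le C\|\varphi\|\,\|\psi\|_+,\qquad \|\Phi^+\Psi\|\le C\|\cN^{1/2}\Psi\|_+,\label{eq:op}\\
\pm V_\varphi\le\tfrac12(-\Delta+\|\varphi\|^2)+C,\qquad \pm\Phi\le\tfrac12(-\Delta+\cN)+C,\label{eq:form}\\
\|\sigma_\psi-\sigma_{\psi'}\|\le C\|\psi-\psi'\|\,\|\psi+\psi'\|_+ .\label{eq:sigma}
\end{gather}
\end{lemma}

The bound on $\Phi^+$ and the dual bound on $\Phi^-$ give
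\begin{equation}\label{eq:one}
\|\Phi\Psi\|_-\le C\alpha^{-1}\|\Psi\|_+\qquad\text{if $\Psi$ has at most one phonon.}
\end{equation}
The Landau--Pekar energy and $\scp{\Psi_t}{H_\alpha\Psi_t}$ are both conserved and equal to $e_0+\|\varphi_0\|^2\le\|\varphi_0\|^2$. By \eqref{eq:form} and \eqref{eq:sigma}, therefore,
\begin{equation}\label{eq:apriori}
\|\psi_t\|_++\|\varphi_t\|+\|\sigma_{\psi_t}\|+\|\Psi_t\|_+\le C\qquad\text{for all }t\in\R .
\end{equation}

We abbreviate $h_t=h_{\varphi_t}$. Since $\overline{\sigma_\psi(k)}=\sigma_\psi(-k)$, we have $V_{i\sigma_\psi}=0$. Thus \eqref{eq:LP} yields $\dot h_t=-\alpha^{-2}V_{i\varphi_t}$ and $\ddot h_t=-\alpha^{-4}V_{\varphi_t+\sigma_{\psi_t}}$, both continuous in $t$ as operators from $H^1$ to $L^2$. Consequently
\begin{equation}\label{eq:h}
\|\psi\|_+^2\le2\scp{\psi}{h_t\psi}+C\|\psi\|^2,\qquad
\|h_t\psi\|_-+\alpha^2\|\dot h_t\psi\|+\alpha^4\|\ddot h_t\psi\|\le C\|\psi\|_+ .
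\end{equation}

\section{Proof of the energy estimate}

We work on the interval $I=[-\tau\alpha^2,\tau\alpha^2]$. The number $\tau\in(0,1]$ will be chosen small, depending only on $\alpha_0$, $\|\varphi_0\|$ and $\Lambda$. The constants $C$ in this section depend neither on $\tau$ nor on the cutoff $n$ introduced next.

\subsection{The electron wave function}

To avoid questions of regularity we use the spectral projections $P_n=\mathbf 1(h_0\le n)$, $n\in\mathbb N$. They have no other purpose, and on a first reading one may set $P_n=1$. By \eqref{eq:h}, $\|\cdot\|_+$ is equivalent to the form norm of $h_0$. Hence the $P_n$ are uniformly bounded and converge strongly to $1$ on $H^1$ and on $\cH_+$, and each $P_n$ extends to a bounded map from $H^{-1}$ to $H^1$. The equations in this section are thus linear ordinary differential equations with bounded coefficients in the range of $P_n$.

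Let $\psi^n_s$ solve $i\dot\psi^n_s=P_nh_s\psi^n_s$ with $\psi^n_0=\psi_0$, so that $\|\psi_s^n\|=1$. We set
\[
\lambda_s=\scp{\psi^n_s}{h_s\psi^n_s},\quad K_s=h_s-\lambda_s,\quad
u_s=e^{i\int_0^sdr\,\lambda_r}\psi^n_s,\quad q_s=1-|u_s\rangle\langle u_s| ,
\]
suppressing the index $n$. Then $\lambda_0=e_0$ and $\dot\lambda_s=\scp{u_s}{\dot h_su_s}$, and therefore
\begin{equation}\label{eq:u}
i\dot u_s=P_nK_su_s,\qquad \dot u_0=0,\qquad \dot K_su_s=q_s\dot h_su_s .
\end{equation}

\begin{lemma}\label{lem:coercive}
Let $\tau$ be small enough and $s\in I$. Then $\|u_s\|_+\le C$, $\pm\dot K_s\le C\alpha^{-2}(1-\Delta)$ and
\begin{equation}\label{eq:coercive}
\|w\|_+^2\le C\scp{w}{K_sw}\qquad\text{for all $w\in\cH_+$ with $q_sw=w$.}
\end{equation}
Moreover, $\|\psi^n_s-\psi_s\|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $m=\sup_I\|u_s\|_+<\infty$. By \eqref{eq:h}, $|\dot\lambda_s|\le C\alpha^{-2}m$, so that $\lambda_s\le Cm$ on $I$ and $m^2\le Cm+C$. This gives $m\le C$, $\lambda_s\le C$ and the bound on $\dot K_s$.

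By expanding in an orthonormal basis of $\cF$, it suffices to prove \eqref{eq:coercive} for $w\in H^1(\R^3)$ with $\|w\|=1$ and $w\perp u_s$. The gap \eqref{eq:gap} and Bessel's inequality give
\[
\scp{w}{K_0w}+\scp{u_s}{K_0u_s}\ge\Lambda\big(2-|\scp{\psi_0}{w}|^2-|\scp{\psi_0}{u_s}|^2\big)\ge\Lambda .
\]
Since $K_0\le K_s+C\tau(1-\Delta)$ and $\scp{u_s}{K_su_s}=0$, we obtain $\Lambda\le\scp{w}{K_sw}+C\tau\|w\|_+^2$. Together with \eqref{eq:h} this yields
\[
\|w\|_+^2\le2\scp{w}{K_sw}+C\le C\scp{w}{K_sw}+C\tau\|w\|_+^2 ,
\]
and \eqref{eq:coercive} follows for small $\tau$.

Finally, $|\partial_s\scp{\psi_s}{\psi^n_s}|=|\scp{(1-P_n)\psi_s}{h_s\psi^n_s}|\le C\|(1-P_n)\psi_s\|_+$. By dominated convergence $\scp{\psi_s}{\psi^n_s}\to1$, which is the last claim.
\end{proof}

\subsection{The response to a slowly varying source}

Let $\nu=\sup_I\|\dot u_s\|_+$, which is finite because of the cutoff.

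\begin{lemma}\label{lem:energy}
Let $B_s:H^1(\R^3)\to\cH_-$, $s\in I$, be a $C^1$ family of bounded operators with $\|B_s\|+\alpha^2\|\dot B_s\|\le b$. Suppose that $w\in C^1(I;P_n\cH)$ vanishes at some point of $I$ and solves
\[
i\dot w_s=P_n(K_sw_s+q_sB_su_s).
\]
If $\tau$ is small enough, then $\sup_I\|w_s\|_+\le Cb\,(1+\tau\alpha^2\nu)$.
\end{lemma}

\begin{proof}
Put $f_s=q_sB_su_s$ and $M=\sup_I\|w_s\|_+$. As operators on $\cH_-$, $q_s$ and $\dot q_s$ have norms at most $C$ and $C\nu$. Hence
\[
\|f_s\|_-\le Cb,\qquad \|\dot f_s\|_-\le Cb\,(\alpha^{-2}+\nu).
\]
For every $\eta\in\cF$, \eqref{eq:u} gives $i\partial_s\scp{u_s\otimes\eta}{w_s}=\scp{u_s\otimes\eta}{f_s}=0$. Thus $q_sw_s=w_s$ throughout $I$. Now consider
\[
E_s=\scp{w_s}{K_sw_s}+2\,\Re\scp{w_s}{f_s}.
\]
The terms of $\dot E_s$ that contain $\dot w_s$ add up to $2\,\Re\scp{\dot w_s}{K_sw_s+f_s}=2\,\Re\scp{\dot w_s}{i\dot w_s}=0$. Therefore
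\[
|\dot E_s|=\big|\scp{w_s}{\dot K_sw_s}+2\,\Re\scp{w_s}{\dot f_s}\big|\le C\alpha^{-2}M^2+Cb\,(\alpha^{-2}+\nu)M .
\]
We integrate from the point where $w$, and hence $E$, vanishes. With \eqref{eq:coercive} we find
\[
M^2\le C\sup_I|E_s|+CbM\le C\tau M^2+Cb\,(1+\tau\alpha^2\nu)M ,
\]
which proves the claim for small $\tau$.
\end{proof}

We use the lemma twice. Differentiating the first equation in \eqref{eq:u} and using the other two, we see that it applies to $w_s=\dot u_s\otimes\Omega$, with $B_s\psi=\dot h_s\psi\otimes\Omega$. By \eqref{eq:h} we can take $b=C\alpha^{-2}$, so that $\nu\le C\alpha^{-2}+C\tau\nu$. We now fix $\tau$ so small that both lemmas hold and the last term can be absorbed. This gives
\begin{equation}\label{eq:slow}
\nu\le C\alpha^{-2}.
\end{equation}

Next, given $t\in I$, let $\chi_s$ be the solution of
\begin{equation}\label{eq:chi}
i\dot\chi_s=P_n\big(h_s\chi_s+q_s\Phi(\psi^n_s\otimes\Omega)\big),\qquad \chi_t=0 .
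\end{equation}
Like the source, $\chi_s$ is a one-phonon vector. The lemma applies to $w_s=e^{i\int_0^sdr\,\lambda_r}\chi_s$, with $B_s\psi=\Phi(\psi\otimes\Omega)$. By \eqref{eq:one} we can take $b=C\alpha^{-1}$, and with \eqref{eq:slow} we conclude that
\begin{equation}\label{eq:chibound}
\|\chi_s\|_+\le C\alpha^{-1}\qquad\text{for all }s\in I .
\end{equation}

\section{Accuracy of the Landau--Pekar equations}

\subsection{Preliminaries}

As in \cite{FG,LRSS}, we remove the classical field by a Weyl transformation. Let
\[
\cW_s=e^{-i\int_0^sdr\,\omega(r)}\,W(\alpha^2\varphi_s),\qquad \xi_s=\cW_s^*\Psi_s .
\]
Then $\xi_0=\psi_0\otimes\Omega$ and $\|\xi_s\|_+=\|\Psi_s\|_+\le C$. Write $A(f)=a(f)+a^*(f)$. From \eqref{eq:weyl} and \eqref{eq:LP} we obtain, on the form domain of $-\Delta+\cN$,
\begin{align*}
\cW_s^*H_\alpha\cW_s&=h_s+\Phi+\cN+A(\varphi_s)+\|\varphi_s\|^2,\\
i\,\cW_s^*\dot{\cW}_s&=\omega(s)-\alpha^2\,\Im\scp{\varphi_s}{\dot\varphi_s}+A(i\alpha^2\dot\varphi_s)=\|\varphi_s\|^2+A(\varphi_s+\sigma_{\psi_s}).
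\end{align*}
The difference of these expressions is $h_s+\delta H_s$, where $\delta H_s=\Phi-A(\sigma_{\psi_s})+\cN$.

Let $\Theta\in C^1(I;\cH_+)$ have at most one phonon. Then $\cW_s\Theta_s$ is differentiable in $\cH$ and lies in the form domain of $H_\alpha$, as does $\Psi_s$. We may therefore differentiate $\scp{\xi_s}{\Theta_s}=\scp{\Psi_s}{\cW_s\Theta_s}$ by the product rule, with the result
\begin{equation}\label{eq:weak}
\partial_s\scp{\xi_s}{\Theta_s}=i\,\scp{\xi_s}{(h_s+\delta H_s-i\partial_s)\Theta_s}.
\end{equation}
On vectors with at most one phonon, $A(f)$ is bounded by $C\alpha^{-1}\|f\|$ and $\cN$ by $\alpha^{-2}$. Hence \eqref{eq:one} and \eqref{eq:apriori} imply
\begin{equation}\label{eq:dH}
\|\delta H_s\Psi\|_-\le C\alpha^{-1}\|\Psi\|_+\qquad\text{if $\Psi$ has at most one phonon.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

We have to show that $|\scp{\xi_t}{\psi_t\otimes\Omega}-1|\le C\alpha^{-2}|t|$. For $t\notin I$ this holds with $C=2/\tau$. For $t\in I$ we take $\chi_s$ from \eqref{eq:chi} and use \eqref{eq:weak} with
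\[
\Theta_s=\psi^n_s\otimes\Omega+\chi_s .
\]
The correction contributes at neither endpoint, because $\chi_t=0$ and because the one-phonon vector $\chi_0$ is orthogonal to $\xi_0$. Thus
\[
\scp{\xi_0}{\Theta_0}=1,\qquad \scp{\xi_t}{\Theta_t}=\scp{\xi_t}{\psi^n_t\otimes\Omega}.
\]
By construction, $i\dot\Theta_s=P_nG_s$, where $G_s=h_s\Theta_s+q_s\Phi(\psi^n_s\otimes\Omega)$ satisfies $\|G_s\|_-\le C$. The definition of $\sigma_\psi$ gives $(1-q_s)\Phi(\psi^n_s\otimes\Omega)=\psi^n_s\otimes a^*(\sigma_{\psi^n_s})\Omega$, and hence
\[
(h_s+\delta H_s-i\partial_s)\Theta_s=\delta H_s\chi_s+(1-P_n)G_s+\psi^n_s\otimes a^*(\sigma_{\psi^n_s}-\sigma_{\psi_s})\Omega .
\]
The first term on the right satisfies $\|\delta H_s\chi_s\|_-\le C\alpha^{-2}$ by \eqref{eq:chibound} and \eqref{eq:dH}. The other two come from the cutoff. Integrating \eqref{eq:weak} from $0$ to $t$ and using \eqref{eq:sigma}, we arrive at
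\[
\big|\scp{\xi_t}{\psi^n_t\otimes\Omega}-1\big|\le C\alpha^{-2}|t|+C\int_Ids\,\big(\|(1-P_n)\xi_s\|_++\|\psi^n_s-\psi_s\|\big).
\]
Let $n\to\infty$ with $\alpha$ and $t$ fixed. By Lemma \ref{lem:coercive} and dominated convergence, $\psi^n_t\to\psi_t$ and the integral tends to zero. This proves the theorem. \qed

\appendix

\section{Auxiliary estimates}\label{app:bounds}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
We argue as in \cite[Lemma 10]{FS}. Let $\mu=16\pi^2$ and $D=(\mu^2-\Delta)^{1/2}$. Distinguishing the cases $|k|\le|p-k|$ and $|k|>|p-k|$, we find for every $p\in\R^3$
\[
\int\frac{d^3k}{|k|^2(\mu^2+|p-k|^2)}\le2\int\frac{d^3k}{|k|^2(\mu^2+|k|^2)}=\frac{4\pi^2}{\mu}=\frac14 .
\]
Let $k\mapsto F_k$ be square integrable with values in $H^1(\R^3)$ or $\cH_+$. The Fourier transform in $x$ and the Cauchy--Schwarz inequality give
\[
\Big\|\int\frac{d^3k}{|k|}\,e^{\pm ik\cdot x}F_k\Big\|^2
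=\int d^3p\,\Big\|\int\frac{d^3k}{|k|}\,\widehat F_k(p\mp k)\Big\|^2
\le\frac14\int d^3k\,\|DF_k\|^2 .
\]
The choices $F_k=\varphi(k)\psi$, $F_k=\overline{\varphi(k)}\psi$ and $F_k=a_k\Psi$ yield $\|V_\varphi\psi\|\le\|\varphi\|\,\|D\psi\|$ and $\|\Phi^+\Psi\|\le\frac12\|D\cN^{1/2}\Psi\|$, which proves \eqref{eq:op}. It follows that $|\scp{\psi}{V_\varphi\psi}|\le\|\varphi\|\,\|\psi\|\,\|D\psi\|$ and, with $\Psi^{(m)}$ the $m$-phonon component of $\Psi$,
\[
|\scp{\Psi}{\Phi\Psi}|\le2\sum_{m\ge0}\|\Psi^{(m)}\|\,\|\Phi^+\Psi^{(m+1)}\|\le\|(\cN+\alpha^{-2})^{1/2}\Psi\|\,\|D\Psi\| .
\]
These two bounds imply \eqref{eq:form}. Finally, \eqref{eq:sigma} follows by duality from \eqref{eq:op} and the identity
$2\,\Re\scp{\varphi}{\sigma_\psi-\sigma_{\psi'}}=\Re\scp{\psi-\psi'}{V_\varphi(\psi+\psi')}$.
\end{proof}

\section{The adiabatic theorem}\label{app:adiabatic}

This appendix is not part of the proof of Theorem \ref{thm:main}. It recovers \cite[Theorem 2.1]{LRSS} from \eqref{eq:h} by the standard linear argument, which goes back to Kato \cite{Ka}. The constants in \eqref{eq:h}, and hence those below, depend only on $\|\varphi_0\|$.

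\begin{theorem}
Suppose that, for $|t|\le T$, the operator $h_t$ has a unique positive normalized ground state $g_t$, with eigenvalue $e_t$ and spectral gap at least $\gamma>0$. Then, for $|t|\le T$,
\[
\big\|\psi_t-e^{-i\int_0^tds\,e_s}g_t\big\|\le C\gamma^{-2}\alpha^{-2}\big(1+(1+\gamma^{-1})\alpha^{-2}|t|\big).
\]
\end{theorem}

\begin{proof}
Let $p_t=|g_t\rangle\langle g_t|$ and $R_t=(h_t-e_t)^{-1}(1-p_t)$. Perturbation theory for an isolated simple eigenvalue gives
\[
\dot e_t=\scp{g_t}{\dot h_tg_t},\qquad \dot g_t=-R_t\dot h_tg_t,\qquad
\dot R_t=p_t\dot h_tR_t^2+R_t^2\dot h_tp_t-R_t(\dot h_t-\dot e_t)R_t .
\]
Since $e_t<0$ and $\|R_t\|\le\gamma^{-1}$, \eqref{eq:h} implies $\|g_t\|_+\le C$ and $\|\dot h_tR_t\|\le C\alpha^{-2}(1+\gamma^{-1})$, and hence $\|\dot R_t\|\le C\alpha^{-2}\gamma^{-1}(1+\gamma^{-1})$. The vector $r_t=R_t^2\dot h_tg_t$ therefore obeys
\[
\|r_t\|\le C\gamma^{-2}\alpha^{-2},\qquad \|\dot r_t\|\le C\gamma^{-2}(1+\gamma^{-1})\alpha^{-4}.
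\]
Because $(h_t-e_t)r_t=-\dot g_t$, the difference $d_t=g_t-ir_t-e^{i\int_0^tds\,e_s}\psi_t$ solves $i\dot d_t=(h_t-e_t)d_t+\dot r_t$, with $d_0=-ir_0$. Thus $\|d_t\|\le\|r_0\|+|t|\sup_{|s|\le T}\|\dot r_s\|$, and the claim follows.
\end{proof}

\end{document}
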